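\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dfn}{\triangleq}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\begin{document}

\title{A Short Proof of the Lower Bounds on Band-Limited Parameter
Modulation--Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real parameter is mapped to a band-limited signal, sent over the additive
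white Gaussian noise (AWGN) channel, and estimated from the output. Weinberger
and Merhav proved two converse bounds on the exponent of the mean
power-$\alpha$ error (MP$\alpha$E) of such systems, the spherical cap bound and
the spectrum replication bound, each by its own reduction to the
unlimited-bandwidth problem. We obtain both from one stronger inequality, which
has a short direct proof. At signal-to-noise ratio (SNR) $\Gamma$, the exponent
per unit bandwidth is at most $\alpha\log(1+\kappa_\alpha\Gamma)$, where
$\kappa_\alpha=1/(1+\sqrt{\alpha})^2$ for $\alpha\le1$ and
$\kappa_\alpha=1/(2+2\alpha)$ for $\alpha\ge1$. The proof shows that almost all
the digits a system delivers would survive if the SNR were multiplied by any
factor above $\kappa_\alpha$, and then invokes the channel capacity. No
unlimited-bandwidth converse is used. In fact, the inequality determines the
unlimited-bandwidth exponent for every $\alpha>0$, extending Burnashev's result
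for $\alpha\ge2$.
\end{abstract}

\section{Introduction}

In \emph{waveform communication} \cite[Chapter 8]{WJ}, a number $u\in[0,1)$ is
represented by a signal of duration $T$ and power at most $P$. The receiver sees
this signal in white Gaussian noise of two-sided spectral density $N_0/2$ and
returns an estimate $\hat U$. With a good design, the worst-case moment
$\sup_u\E_u|\hat U-u|^\alpha$, called the MP$\alpha$E, is exponentially small in
$T$. The question is how large the exponent can be.

We first recall what is known without a bandwidth constraint. There the optimal
exponent has the form $\gamma_\alpha P/N_0$. Lower bounds on $\gamma_\alpha$ come
from quantizing $u$ and protecting the index with a channel code
\cite{Bur84,MerDMC}. Upper bounds are harder. Following Cohn \cite{Cohn},
Burnashev \cite{Bur84,Bur85} proved that $\gamma_\alpha=\alpha/(2+2\alpha)$ for
$\alpha\ge2$. For $\alpha<2$ his bounds leave a gap, and we know of no later work
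that closes it. The related exponent of the probability of a large estimation
error was found by Merhav \cite{MerLD}.

For signals of bandwidth $W$, the data processing theorem limits the exponent to
$\alpha W\log(1+\Gamma)$, where $\Gamma=P/(N_0W)$. Weinberger and Merhav
\cite{WM} improved on this with two theorems, which are the main results of their
paper. For the \emph{spherical cap bound}, they find a cap that holds a large
part of the signal locus and rearrange the corresponding parameter values into an
interval. For the \emph{spectrum replication bound}, they copy the system into
exponentially many frequency bands and carry out a large deviations analysis of a
non-coherent band detector. In each case the new system is compared with
$\gamma_\alpha$, so Burnashev's theorems are needed to evaluate the result.
Neither bound implies the other. We are not aware of another proof of either.

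In this paper both theorems are derived from a single statement: the data
processing bound remains true when $\Gamma$ is replaced by $\kappa_\alpha\Gamma$.
Its proof is one lemma about finite codes, in which neither the power nor the
bandwidth appears. Cap areas, the rearrangement, the replicated system, the
chi-square analysis and the Cohn--Burnashev converse all become unnecessary. The
price is one use of It\^o's formula and one use of Girsanov's theorem, with a
bounded integrand.

The ingredients of the lemma have a history. Passing from estimation to testing
among grid points goes back to Ziv and Zakai \cite{ZZ}, and also underlies
\cite{Cohn,Bur84,Bur85,MerLD}. Identity \eqref{eq:duncan} below is the pathwise
form of Duncan's theorem \cite{Duncan,Kailath}, studied together with its
variance by Venkat and Weissman \cite{VW}. Changing a Gaussian measure by an
adapted drift is a standard device (see, e.g., \cite{BD}). Applying a change of
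measure to one part of the observation and a Plotkin-type argument to the rest is
the pattern of the straight-line bound of Shannon, Gallager and Berlekamp
\cite{SGB}, and working inside a small ball is in the spirit of the cap argument
of \cite{WM}. What we believe to be new is to direct the drift toward the
receiver's running estimate. The change of measure then costs a multiple of the
logarithm of the code size, rather than of the energy, and so it can be repeated
on ever finer scales of the parameter.

Section \ref{sec:model} sets up the model and states the two bounds of
\cite{WM}. Section \ref{sec:bounds} presents the new converse and a known
achievability bound, which together give $\gamma_\alpha$. Section
\ref{sec:compare} deduces the bounds of \cite{WM} and compares them with the new
one. The remaining proofs are in two appendices.

\section{System Model and Background}\label{sec:model}

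Vectors are written in bold face and logarithms are natural. We write $\bZ$ for a
standard Gaussian vector independent of everything else, $Q(\cdot)$ for the
standard Gaussian tail function, and $[z]_+$ for $\max\{z,0\}$.

We use the model of \cite[Section II]{WM}. After projection on $N=2WT$ basis
functions and normalization of the noise, a \emph{system} ${\cal S}_N$ consists of
a modulator $\bs:[0,1)\to\R^N$ with $\|\bs(u)\|^2\le N\Gamma$ for all $u$, and a
measurable estimator $\hat u:\R^N\to\R$. For $\alpha>0$, its MP$\alpha$E is
\begin{equation}
e_\alpha({\cal S}_N)\dfn\sup_{u\in[0,1)}
\E\left|\hat u(\bs(u)+\bZ)-u\right|^\alpha .
\end{equation}
The \emph{exponent per unit bandwidth} and the \emph{unlimited-bandwidth exponent}
are
\begin{equation}
F_\alpha(\Gamma)\dfn\limsup_{N\to\infty}
\left[-\frac2N\log\inf_{{\cal S}_N}e_\alpha({\cal S}_N)\right],
\qquad
\gamma_\alpha\dfn\lim_{\Gamma\to0}\frac{F_\alpha(\Gamma)}{\Gamma}.
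\end{equation}
The existence of the last limit will be part of Corollary \ref{cor:gamma}.

The spherical cap bound \cite[Theorem 2]{WM} is
\begin{equation}\label{eq:cap}
F_\alpha(\Gamma)\le
\begin{cases}
\gamma_\alpha\Gamma, & \Gamma<\alpha/\gamma_\alpha,\\
\alpha\left[\log\left(\gamma_\alpha\Gamma/\alpha\right)+1\right],
& \Gamma\ge\alpha/\gamma_\alpha .
\end{cases}
\end{equation}
The spectrum replication bound \cite[Theorem 3]{WM} is
\begin{equation}\label{eq:rep}
F_\alpha(\Gamma)\le\gamma_\alpha\Gamma-[\alpha\Lambda_\alpha(\Gamma)]_+,
\qquad
\Lambda_\alpha(\Gamma)\dfn\sup_{0<\rho\le1}
\frac{\Phi(\rho,\Gamma)-\gamma_\alpha\Gamma}{\rho},
\end{equation}
where
\begin{align}
\Phi(\rho,\Gamma)&\dfn\min_{\eta\ge1}
\left\{\rho[\eta-1-\log\eta]+\Psi(\eta)\right\},\label{eq:Phi}\\
\Psi(\eta)&\dfn\eta+\Gamma
+\log\frac{\sqrt{4\eta\Gamma+1}+1}{2\eta}-\sqrt{4\eta\Gamma+1}.\label{eq:Psi}
\end{align}

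\begin{rem}
The minimum \eqref{eq:Phi} is the function derived in \cite[Appendix B]{WM}. The
arXiv version of that paper states the theorem with a closed form for the
minimizer,
$\eta=[\Gamma+\sqrt{\Gamma^2-4(\rho^2+1)(\rho+1)^2}]/[2(\rho+1)^2]$, which is
incorrect and cannot be taken literally. For $\rho=1$ and $\Gamma=4\sqrt2$ it
gives $\eta=1/\sqrt2$ and $\Phi\approx3.58$, and the right side of
\eqref{eq:rep} would then be negative for $\alpha=2$. We therefore state the
bound with the minimum itself.
\end{rem}

Besides It\^o's formula, we need two textbook facts \cite[Sections 3.2 and
3.5]{KS}. Let $\bB_v$, $0\le v\le t$, be a standard Brownian motion in $\R^N$,
and let $\boldsymbol\theta_v$ be bounded, continuous and adapted. Put
$G=\int_0^t\langle\boldsymbol\theta_v,\dd\bB_v\rangle$ and
$V=\int_0^t\|\boldsymbol\theta_v\|^2\dd v$. First, $\E G=0$ and $\E G^2=\E V$
(It\^o's isometry). Second, $e^{G-V/2}$ is the density of a probability measure
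under which $\bB_v-\int_0^v\boldsymbol\theta_{v'}\dd v'$ is a standard Brownian
motion (Girsanov's theorem).

\section{Exponential Bounds on the MP$\alpha$E}\label{sec:bounds}

We outline the derivation of the converse before stating it. Sample a system whose
MP$\alpha$E is $k^{-\alpha}$ at $k$ equally spaced parameter values. The result is
a code whose decoder misses the index by $\ell$ or more with probability at most
$\ell^{-\alpha}$. Now consider a weak receiver, which has only a fraction $t$ of
the SNR and collects its observation gradually.

This receiver can do two things. By averaging its running estimate of the
codeword, it finds a point within squared distance about $(2/t)\log k$ of that
codeword. By amplifying its observation by a factor $a$ and adding a multiple of
this point, it imitates a receiver with $a^2$ times its SNR, up to a likelihood
ratio of at most about $k^{(a-1)^2}$. When $t$ exceeds
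\begin{equation}\label{eq:kappa}
\kappa_\alpha\dfn
\begin{cases}
1/(1+\sqrt\alpha)^2, & 0<\alpha\le1,\\
1/(2+2\alpha), & \alpha\ge1,
\end{cases}
\end{equation}
the reliability of the original decoder outweighs these two losses, and the weak
receiver essentially learns the leading digits of the index. The codewords that
share these digits form a smaller code of the same kind, so the argument repeats.
Hence $\log k$ cannot substantially exceed the capacity at SNR $t\Gamma$. The
formal proof is in Appendix \ref{app:converse}.

\begin{thm}[Converse bound]\label{thm:main}
For all $\alpha>0$ and $\Gamma>0$,
\begin{equation}\label{eq:main}
F_\alpha(\Gamma)\le\alpha\log(1+\kappa_\alpha\Gamma).
\end{equation}
\end{thm}

The bounds \eqref{eq:cap} and \eqref{eq:rep} are expressed through
$\gamma_\alpha$, so we must relate it to $\kappa_\alpha$. The usual
separation-based scheme suffices. The next bound is known
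\cite[Proposition 4]{WM}, \cite{MerDMC}, and we include the proof of the simple
form that we need.

\begin{prop}[Achievability bound]\label{prop:ach}
For $0<\rho\le1$,
\begin{equation}
F_\alpha(\Gamma)\ge\frac{\alpha\rho}{\alpha+\rho}
\log\left(1+\frac{\Gamma}{1+\rho}\right).
\end{equation}
\end{prop}

\begin{IEEEproof}
Draw $M$ independent codewords from ${\cal N}(\mathbf 0,\Gamma I_N)$. By
Gallager's random coding bound \cite[Chapters 5 and 7]{Gallager}, the expected
maximum likelihood error probability of each is at most
$\epsilon\dfn M^\rho(1+\frac{\Gamma}{1+\rho})^{-\rho N/2}$. A given codeword meets
the power constraint with probability tending to $1/2$, and has error probability
at most $4\epsilon$ with probability at least $3/4$. For large $N$, some code
therefore contains $M/5$ codewords with both properties. Using these to send a
uniformly quantized $u$ gives $e_\alpha\le(5/M)^\alpha+4\epsilon$. Choose $M$ to
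equalize the two exponents.
\end{IEEEproof}

\begin{cor}\label{cor:gamma}
For every $\alpha>0$, $\gamma_\alpha=\alpha\kappa_\alpha$.
\end{cor}

\begin{IEEEproof}
For $\rho=\min\{1,\sqrt\alpha\}$ we have
$\rho/[(\alpha+\rho)(1+\rho)]=\kappa_\alpha$. Divide the bounds of Theorem
\ref{thm:main} and Proposition \ref{prop:ach} by $\Gamma$ and let $\Gamma\to0$.
\end{IEEEproof}

\begin{rem}
The same exponent results if the dimension is left completely free, as in
\cite{Bur84,Bur85}. Indeed, Lemma \ref{lem:key} is uniform in the dimension, and
the right side of \eqref{eq:capacity} is at most $tN\Gamma/2=tPT/N_0$. (Finitely
many waveforms span a finite-dimensional space. The noise outside it merely
randomizes the estimator, which one extra coordinate can also do.) Thus
Burnashev's formula $\alpha/(2+2\alpha)$, whose range of validity is asked about
in \cite[Appendix C]{WM}, holds exactly when $\alpha\ge1$.
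\end{rem}

\section{Comparison with the Earlier Bounds}\label{sec:compare}

By Corollary \ref{cor:gamma}, Theorem \ref{thm:main} can be written as
$F_\alpha(\Gamma)\le\alpha\log(1+\gamma_\alpha\Gamma/\alpha)$. A few elementary
inequalities, given in Appendix \ref{app:compare}, now yield the main results of
\cite{WM}.

\begin{thm}[Spherical cap and spectrum replication bounds]\label{thm:WM}
For all $\alpha>0$ and $\Gamma>0$, the right side of \eqref{eq:main} is at most the
right side of \eqref{eq:cap}, and at most the right side of \eqref{eq:rep}. In
particular, \eqref{eq:cap} and \eqref{eq:rep} hold.
\end{thm}

At high SNR, \eqref{eq:main} has the form $\alpha\log\Gamma+c_\alpha+o(1)$ with
$c_\alpha=\alpha\log\kappa_\alpha$. The constant of the spherical cap bound is
larger by $\alpha$. For $\alpha\ge2$, the constant of the spectrum replication
bound is $\alpha\log(e/8)$ \cite[Section IV]{WM}. For the mean square error
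($\alpha=2$), the three constants are approximately $-3.58$, $-1.58$ and $-2.16$,
respectively.

At low SNR, \eqref{eq:main} has the optimal slope for every $\alpha$. It also lies
strictly below the unlimited-bandwidth value $\gamma_\alpha\Gamma$ for every
$\Gamma>0$, whereas \eqref{eq:cap} departs from that value only at
$\Gamma=\alpha/\gamma_\alpha$. We do not claim that \eqref{eq:main} is tight at
any fixed positive SNR.

\appendices

\section{Proof of the Converse Bound}\label{app:converse}

Call $\bx_1,\ldots,\bx_K\in\R^N$ an \emph{$\alpha$-code} if there is a measurable
$g:\R^N\to\R$ with
\begin{equation}\label{eq:code}
\E\left|g(\bx_j+\bZ)-j\right|^\alpha\le1,\qquad 1\le j\le K.
\end{equation}
Any block of consecutive codewords is again an $\alpha$-code, with $g$ shifted by a
constant. Let $J$ be uniform on $\{1,\ldots,K\}$ and let $\bX=\bx_J$.

\begin{lem}\label{lem:key}
Fix $\kappa_\alpha<t<1$. Let $h(k)$ be the supremum of
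$H(J\,|\,\sqrt t\,\bX+\bZ)$ over all $\alpha$-codes with at most $k$ codewords, in
all dimensions. Then $h(k)=o(\log k)$ as $k\to\infty$.
\end{lem}

\begin{IEEEproof}
Put $a\dfn\min\{2,1/\sqrt t\}$ and $\tau\dfn a^2t\le1$, and let
\begin{equation}\label{eq:b}
b\dfn(a-1)^2+\frac{1-\tau}{2t}=
\begin{cases}
1/(2t)-1, & t\le1/4,\\
(1/\sqrt t-1)^2, & t\ge1/4.
\end{cases}
\end{equation}
The last expression is strictly decreasing in $t\in(0,1)$ and equals $\alpha$ at
$t=\kappa_\alpha$. We may therefore fix $\lambda<1$ with $b<\alpha\lambda$. Let $k$
be large, write
\[
r\dfn\log k,\qquad w\dfn r^{2/3},\qquad \ell\dfn\lceil k^\lambda\rceil,
\]
and take any $\alpha$-code with $K\le k$ codewords. All $o(\cdot)$ terms below
depend only on $\alpha$, $t$ and $\lambda$.

\emph{Step 1: A point near the codeword.} Let the receiver observe the path
${\cal Y}=\{\bY_v\}_{0\le v\le t}$, where $\bY_v=v\bX+\bB_v$ and $\bB$ is a
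standard Brownian motion independent of $J$. At time $v$, the posterior
probability of $j$ is proportional to
$L_j(v)\dfn\exp\{\langle\bx_j,\bY_v\rangle-v\|\bx_j\|^2/2\}$. Hence $\bY_t$ is a
sufficient statistic, and the entropy to be bounded equals $H(J|{\cal Y})$. Define
\[
\hat\bX_v\dfn\frac{\sum_j\bx_jL_j(v)}{\sum_jL_j(v)},\qquad
\bD_v\dfn\bX-\hat\bX_v,\qquad
G\dfn\int_0^t\langle\bD_v,\dd\bB_v\rangle,\qquad
V\dfn\int_0^t\|\bD_v\|^2\dd v .
\]
Note that $\bD_v$ is bounded. By It\^o's formula,
$\dd L_j=L_j\langle\bx_j,\dd\bY_v\rangle$, and so
$\dd\log\sum_jL_j=\langle\hat\bX_v,\dd\bY_v\rangle-\frac12\|\hat\bX_v\|^2\dd v$.
Subtract this from $\dd\log L_J=\langle\bX,\dd\bY_v\rangle-\frac12\|\bX\|^2\dd v$,
substitute $\dd\bY_v=\bX\dd v+\dd\bB_v$, and integrate:
\begin{equation}\label{eq:duncan}
G+\frac V2=\log\frac{L_J(t)}{\frac1K\sum_jL_j(t)}\le r .
\end{equation}
Since $\E G=0$, we get $\E G^2=\E V\le2r$. By Chebyshev's inequality, $|G|\le w$
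with probability $1-o(1)$. On this event, the average
$\bC\dfn\frac1t\int_0^t\hat\bX_v\dd v$ satisfies, by convexity and
\eqref{eq:duncan},
\begin{equation}\label{eq:ball}
\|\bx_J-\bC\|^2\le\frac Vt\le\frac{2(r+w)}{t}.
\end{equation}

\emph{Step 2: Imitating a stronger observation.} From ${\cal Y}$ the receiver can
compute
\[
\tilde\bY\dfn a\bY_t+a(a-1)t\,\bC
=\tau\bX+a\left[\bB_t-(a-1)\int_0^t\bD_v\dd v\right].
\]
Let $D\dfn\exp\{(a-1)G-(a-1)^2V/2\}$. By Girsanov's theorem, conditionally on
$J=j$ and under the measure with density $D$, the law of $\tilde\bY$ is
${\cal N}(\tau\bx_j,\tau I_N)$. Adding an independent
${\cal N}((1-\tau)\bx_j,(1-\tau)I_N)$ vector gives the law of $\bx_j+\bZ$. Thus, if
\[
p_j(\by)\dfn\P\left[\left|g\big(\by+(1-\tau)\bx_j+\sqrt{1-\tau}\,\bZ\big)-j\right|
\ge\ell\right],
\]
then \eqref{eq:code} and Markov's inequality give
\[
\E\big[D\,p_J(\tilde\bY)\big]=\P\big[|g(\bX+\bZ)-J|\ge\ell\big]
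\le\ell^{-\alpha}\le e^{-\alpha\lambda r}.
\]
So $D\,p_J(\tilde\bY)\le e^{-\alpha\lambda r+w}$ with probability at least
$1-e^{-w}$. When $|G|\le w$, \eqref{eq:duncan} and $1\le a\le2$ give
$\log D\ge-(a-1)^2r+a(a-1)G\ge-(a-1)^2r-2w$. Therefore, with probability $1-o(1)$,
\begin{equation}\label{eq:small}
\log p_J(\tilde\bY)\le\left[(a-1)^2-\alpha\lambda\right]r+3w .
\end{equation}

\emph{Step 3: Few distant candidates.} Let ${\cal L}$ be the set of indices $j$ for
which $\|\bx_j-\bC\|^2\le2(r+w)/t$ and \eqref{eq:small} holds with $j$ in place of
$J$. This list is a function of ${\cal Y}$, and $\P[J\notin{\cal L}]=o(1)$ by Steps
1 and 2. We claim that for large $k$ it cannot contain $n\dfn\lceil r\rceil$ indices
that are pairwise at least $2\ell$ apart.

Suppose that it does. Summing over these indices, we have
$\sum_{i,j}\|\bx_i-\bx_j\|^2\le2n\sum_j\|\bx_j-\bC\|^2$, so some two of them,
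$i\ne j$, satisfy
\[
\|\bx_i-\bx_j\|^2\le\frac{n}{n-1}\cdot\frac{4(r+w)}t=\frac{4r}{t}+o(r).
\]
Every value of $g$ is at distance at least $\ell$ from $i$ or from $j$. Hence
$p_i(\tilde\bY)+p_j(\tilde\bY)$ is at least the smallest sum of the two error
probabilities in testing between the corresponding Gaussian laws:
\[
p_i(\tilde\bY)+p_j(\tilde\bY)\ge
2Q\left(\tfrac12\sqrt{1-\tau}\,\|\bx_i-\bx_j\|\right)
\ge\exp\left\{-\frac{1-\tau}{2t}\,r-o(r)\right\}.
\]
(For $\tau=1$ the first inequality reads $p_i+p_j\ge1$.) Together with
\eqref{eq:small} for $i$ and $j$, this gives $\alpha\lambda r\le br+o(r)$, contrary
to the choice of $\lambda$.

\emph{Step 4: Passing to the next scale.} Split the indices into consecutive blocks
of length $\ell$ (the last may be shorter), and let $J'\dfn\lceil J/\ell\rceil$ be
the block of $J$. The list meets fewer than $3n$ blocks, since otherwise one index
from every third block that it meets would contradict Step 3. Fano's inequality for
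lists gives
\[
H(J'|{\cal Y})\le\log2+\log(3n)+\P[J\notin{\cal L}]\cdot r=o(r).
\]
Given $J'$, the index $J$ is uniform on an $\alpha$-code with at most $\ell$
codewords, so $H(J|{\cal Y},J')\le h(\ell)$. By the chain rule, and since the code
was arbitrary,
\[
h(k)\le h(\lceil k^\lambda\rceil)+o(\log k).
\]
Thus $\xi\dfn\limsup_{k\to\infty}h(k)/\log k$ satisfies $\xi\le\lambda\xi$. As
$0\le\xi\le1$ and $\lambda<1$, we conclude that $\xi=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $0<F<F_\alpha(\Gamma)$ and $\kappa_\alpha<t<1$. For arbitrarily large $N$ there
is a system with $e_\alpha\le e^{-NF/2}$. Put
$k\dfn\lfloor e^{NF/(2\alpha)}\rfloor$. The signals $\bx_j\dfn\bs((j-1)/k)$,
$1\le j\le k$, form an $\alpha$-code with $g\dfn k\hat u+1$, because
$k^\alpha e_\alpha\le1$. By the capacity bound for the Gaussian channel,
\begin{equation}\label{eq:capacity}
\log k-h(k)\le I(J;\sqrt t\,\bX+\bZ)\le\frac N2\log(1+t\Gamma).
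\end{equation}
Letting $N\to\infty$ and applying Lemma \ref{lem:key} gives
$F\le\alpha\log(1+t\Gamma)$. Now let $t\downarrow\kappa_\alpha$ and
$F\uparrow F_\alpha(\Gamma)$.
\end{IEEEproof}

\section{Proof of the Spherical Cap and Spectrum Replication
Bounds}\label{app:compare}

\begin{IEEEproof}[Proof of Theorem \ref{thm:WM}]
Put $x\dfn\kappa_\alpha\Gamma$. Then $\gamma_\alpha\Gamma=\alpha x$, and the right
side of \eqref{eq:main} is $\alpha\log(1+x)$. The claim about \eqref{eq:cap} follows
from $\log(1+x)\le x$ and, for $x\ge1$, from $1+x\le ex$.

For \eqref{eq:rep}, let $y\dfn x$ if $\alpha\le1$, and $y\dfn\Gamma/4$ if
$\alpha>1$. In both cases \eqref{eq:kappa} gives
\begin{equation}\label{eq:xy}
y\ge x,\qquad(\sqrt\Gamma-\sqrt y)^2+(y-x)=\alpha x .
\end{equation}
Take $\eta=1+y$, and let $\beta$ be the argument of the logarithm in
\eqref{eq:Psi}. Then $\sqrt{4\eta\Gamma+1}=\eta\beta+\Gamma/\beta$, and so
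\[
\Psi(1+y)=(1+\log\beta-\beta)+y+\Gamma-\left(y\beta+\frac\Gamma\beta\right)
\le y+\Gamma-2\sqrt{y\Gamma}=(\sqrt\Gamma-\sqrt y)^2 .
\]
For $0<\rho\le1$, \eqref{eq:Phi} and \eqref{eq:xy} now yield
\[
\Phi(\rho,\Gamma)\le\rho[y-\log(1+y)]+(\sqrt\Gamma-\sqrt y)^2
\le\rho[x-\log(1+x)]+\alpha x .
\]
Hence $[\Lambda_\alpha(\Gamma)]_+\le x-\log(1+x)$, and the right side of
\eqref{eq:rep} is at least $\alpha\log(1+x)$.
\end{IEEEproof}

\end{document}
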